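\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newcommand{\md}{{\mathrm{d}}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cR}{{\cal R}}

\begin{document}

\begin{center}
{\LARGE Quantum Cosmology: Effective Constraints\\[2mm]
and the Problem of Time to All Orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
  Effective constraints allow quantum cosmology to use clocks that are valid
  only for a while. For such clocks, the method has been developed to second
  order in the moments of a state, where it relies on an imaginary
  contribution to time. Here it is extended to all orders, for any regular
  anomaly-free system with finitely many degrees of freedom, including
  structure functions. The effective constraints are solved in the gauge of a
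  local clock, and a change of clock is shown to be the flow of one explicit
  constraint. Complex time does not survive the extension: it fails to make
  fluctuations real at order $\hbar^2$. It is replaced by a similarity
  transformation that gives a Hermitian Hamiltonian and clock-independent
  uncertainty relations at every order. For a single Hermitian constraint, the
  equations of order $s$ reproduce the moments of group-averaged wave packets
  with an error $O(\hbar^{(s+1)/2})$, across any finite number of turning
  points.
\end{abstract}

\tableofcontents

\section{Introduction}

A universe has no clock outside itself, and its dynamics must be read off from
correlations between its own degrees of freedom. In realistic models these are
rarely monotonic: scalar fields oscillate and scale factors turn around.
Classically, one passes from one time variable to another whenever necessary.
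A quantum theory of cosmology must explain how to do the same without changing
its predictions.

The effective framework reviewed in \cite{Review} offers an answer. States are
described by expectation values and moments \cite{EffAc}, and a constraint
operator becomes a tower of first-class constraints on these variables
\cite{EffCons,EffConsRel}. A local clock is selected by a gauge condition,
called its Zeitgeist, and clocks are exchanged by gauge transformations
\cite{EffTime,EffTimeLong,EffTimeCosmo}. For the evolving variables to be
real, the expectation value of the clock $t$ is given an imaginary part,
\begin{equation}\label{ImTime}
 {\rm Im}\langle t\rangle=-\frac{\hbar}{2\langle p_t\rangle}\,.
\end{equation}
These results were obtained by direct calculation at second order in the
moments, or first order in $\hbar$, for a single constraint.

Later work has removed the truncation at the price of restricting the clock.
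The algebraic approach of \cite{QDSR,Frozen} is exact, but only a narrow class
of constraints can be deparameterized in its strict sense. De Vuyst, H\"ohn
and Tsobanjan \cite{DHT} have shown that the effective, algebraic and
Hilbert-space treatments are equivalent for ideal frames, which enter a single
constraint through an uncoupled linear momentum, or for fixed sectors of
relativistic constraints. They leave the comparison for interacting frames
open. Such frames have recently been studied at the Hilbert-space level
\cite{Interacting,Relating}. For the clocks that motivated the effective
approach, which interact and have turning points, it has remained unclear
whether the procedure is consistent beyond second order and what its solutions
approximate.

We answer both questions, with the following results.
\begin{itemize}
\item At every order, and for any regular anomaly-free set of constraints, the
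  Zeitgeist of a local clock leaves exactly the moments of the reduced system.
  A change of clock is a gauge transformation, given in closed form by
  (\ref{Change}) and generated by (\ref{Generator}). See
  Section~\ref{s:Times}.
\item There are reality and positivity conditions that are preserved by
  evolution and by all changes of clock. A single Hermitian constraint
  determines them through the normal form (\ref{Normal}). See
  Section~\ref{s:Reality}.
\item These conditions explain (\ref{ImTime}) and show its limits. Already in
  the model used in \cite{Review}, no imaginary part of time of order $\hbar$
  keeps the moments real at order $\hbar^2$. See Section~\ref{s:Complex}.
\item For a single Hermitian constraint, the effective solutions are the
  asymptotic expansions of moments of wave functions in the group-averaged
  inner product. See Section~\ref{s:Waves}.
\end{itemize}

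Several of our tools come from elsewhere. The counting of orders is that of
\cite{Fedosov,Counting}. Reduction by a left ideal, and the question of an
involution on the reduced algebra, are established topics in deformation
quantization \cite{Gloessner,BHW,GuttWaldmann}. The series (\ref{Pi}) is an
operator version of Dittrich's complete observables \cite{Dittrich}.
Faddeev--Popov measures are known from one-loop and Born--Oppenheimer
treatments of quantum cosmology \cite{Barvinsky,Chataignier}, and the flux form
of the inner product from microlocal analysis \cite{Monodromy}. To our
knowledge, what is new is the all-orders solution for moments with its explicit
generator of clock changes, the failure of complex time, and the error bound
for effective evolution with local clocks.

\section{Effective constraints}

Writing out constraints moment by moment quickly becomes impractical. We
therefore first express the moment expansion in a way that treats all orders at
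once.

\subsection{Semiclassical states}

Consider $n$ canonical pairs, collectively called $z$. We represent operators
by their Weyl symbols, which are formal power series in $\hbar$ with smooth
coefficients on an open set of phase space. Hats are dropped. Products of
symbols are operator (Moyal) products unless the factors are classical
functions, and the adjoint $b^*$ is the complex conjugate symbol. The classical
limit of $b$ is called $b^0$.

A state peaked at $\bar z$ depends only on the Taylor series of a symbol at
this point. Let $\cA$ be the algebra of formal series in $z-\bar z$ and
$\hbar$. Assign weight one to $z-\bar z$ and weight two to $\hbar$, and let
$\cA_k$ consist of the series whose terms all have weight at least $k$. The
Moyal product satisfies
\begin{equation}\label{Weights}
 \cA_j\cA_k\subset\cA_{j+k}\,,\qquad
 [\cA_j,\cA_k]\subset\hbar\,\cA_{j+k-2}\,.
\end{equation}
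An element $b$ is invertible if $b^0(\bar z)\neq0$. There are no zero divisors,
because lowest-order terms in $\hbar$ multiply as ordinary power series.

A {\em semiclassical state} at $\bar z$ is a functional $\omega$ on $\cA$,
linear over series in $\hbar$ and with values in series in $\hbar^{1/2}$, such
that
\begin{equation}
 \omega(1)=1\,,\qquad \omega(\cA_k)=O(\hbar^{k/2})\,.
\end{equation}
This is the usual hierarchy: $\langle z\rangle=\bar z+O(\hbar^{1/2})$, and
moments of order $k$ are $O(\hbar^{k/2})$. The effective theory of {\em order}
$s$ discards $\cA_{s+1}$ and all terms $O(\hbar^{(s+1)/2})$. As in
\cite{EffCons}, kinematical states need not be real or positive.

\subsection{Constraints and gauge flows}

We take $m$ constraints $C_A$ whose classical limits $c_A$ are real, vanish at
$\bar z$, and have independent differentials there. They are assumed to be
anomaly-free,
\begin{equation}\label{Algebra}
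 [C_A,C_B]=i\hbar f_{AB}^D\,C_D\,,
\end{equation}
with arbitrary structure operators $f_{AB}^D$, as in \cite{Structure}. For one
constraint this condition is empty. The $C_A$ need not be Hermitian.

Let $\cI$ be the left ideal of all $u^AC_A$. The tower of effective constraints
is the condition $\omega(\cI)=0$. Its solutions are therefore functionals on
$\cM=\cA/\cI$, and we write $\equiv$ for equality in $\cM$. With the bracket
$\{\omega(a),\omega(b)\}=\omega([a,b])/i\hbar$, the constraint $\omega(G)$ for
$G\in\cI$ generates the flow
\begin{equation}\label{Flow}
 \frac{\md\omega(b)}{\md\kappa}=\frac{\omega([b,G])}{i\hbar}
 =\frac{i}{\hbar}\,\omega(Gb)
\end{equation}
on solutions. Multipliers may be complex and may contain inverse powers of
$\hbar$, provided the flow respects the hierarchy.

A {\em Dirac observable} is an element $O$ with $\cI O\subset\cI$. By
(\ref{Flow}), $\omega(O)$ is gauge invariant. The classes of Dirac observables
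form an algebra $\cR\subset\cM$, defined without reference to any clock.

\subsection{Solving for clock momenta}

Split the canonical variables as $z=(t^A,p_A,x)$ with
$[t^A,p_B]=i\hbar\delta^A_B$. We call $t^A$ a {\em clock} at $\bar z$ if
$\det\{t^A,c_B\}\neq0$ there, and write $\tau^A=t^A(\bar z)$. Positions and
momenta are equally admissible as clock variables.

A clock always exists. The gauge directions span an isotropic $m$-plane. Pick a
canonical variable whose differential does not vanish on this plane. The kernel
of that differential projects to an isotropic $(m-1)$-plane for the remaining
pairs, and the choice can be repeated.

Call a symbol {\em reduced} if it does not depend on the $p_A$. Our basic tool
is division by the constraints: {\em every symbol can be written as
\begin{equation}\label{Division}
 b=r(b)+u^AC_A
\end{equation}
with a unique reduced remainder $r(b)$.}

For existence, note that the classical constraint surface is locally a graph
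$p_A=-h^0_A(t,x)$. Any function equals its restriction to this graph plus a
combination of the $c_A$. Replacing that combination by operator products with
the $C_A$ causes an error of order $\hbar$, which is divided in turn.

For uniqueness, suppose that $u^AC_A=\hbar^kr_k+\cdots$ is reduced with
$r_k\neq0$, and that $u^A=\hbar^ju_j^A+\cdots$. If $j<k$, then $u_j^Ac_A=0$.
Since the $c_A$ are part of a coordinate system, $u_j^A=\gamma^{AB}c_B$ with
antisymmetric $\gamma^{AB}$. By (\ref{Algebra}),
\begin{equation}
 \Big(\gamma^{AB}C_B-\frac{i\hbar}{2}\gamma^{DB}f_{BD}^A\Big)C_A=0\,.
\end{equation}
Subtracting $\hbar^j$ times the parenthesis from $u^A$ raises $j$ and leaves
$u^AC_A$ unchanged. After finitely many steps $j\geq k$. Then $r_k$ is reduced
and vanishes on the constraint surface, so it is zero, a contradiction.

Now define
\begin{equation}
 h_A=-r(p_A)\,,\qquad P_A=p_A+h_A\in\cI\,.
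\end{equation}
In $P_A=u_A^BC_B$, the classical matrix $u_A^B$ at $\bar z$ is the inverse of
$\partial c/\partial p$. The $P_A$ therefore generate $\cI$. Their commutators
lie in $\cI$ and are reduced, so that
\begin{equation}\label{Abelian}
 [P_A,P_B]=0\,.
\end{equation}

The remainder can be computed by ordering the factors $p_A-\bar p_A$ to the
right and replacing the last one by $-(h_A+\bar p_A)\in\cA_1$, repeatedly. Each
step lowers the degree in the $p_A$ and does not lower the weight. Hence
$r(\cA_k)\subset\cA_k$, and division is compatible with every truncation.

\section{Local internal times}
\label{s:Times}

We can now identify $\cM$ with the reduced series. On them, multiplication by
$P_A$ from the left acts as
\begin{equation}\label{Nabla}
 \frac{i}{\hbar}P_Aa\equiv\nabla_Aa:=\frac{\partial a}{\partial t^A}
 +\frac{[a,h_A]}{i\hbar}\,.
\end{equation}
The $\nabla_A$ are commuting derivations. They satisfy
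$\nabla_At^B=\delta_A^B$ and, by (\ref{Weights}), lower weights by at most one.
Dirac observables are the solutions of $\nabla_Aa=0$.

\subsection{Zeitgeist}

A clock that has the value $\tau$ should act as a number. Following
\cite{QDSR,Frozen}, we express this by
\begin{equation}\label{Zeitgeist}
 \omega\big((t^A-\tau^A)\,b\big)=0\qquad\mbox{for all }b\,.
\end{equation}
At second order, (\ref{Zeitgeist}) gives $(\Delta t)^2=\Delta(tx)=0$ and
$\Delta(tp_t)=-i\hbar/2$, the conditions used in \cite{Review,EffTime}.

Let $\cB$ be the algebra of series in $x-\bar x$ and $\hbar$, and let $\sigma$
be the restriction of $\omega$ to $\cB$. The constraints and (\ref{Zeitgeist})
imply
\begin{equation}\label{Solution}
 \omega(b)=\sigma\big(r(b)|_{t=\tau}\big)\,.
\end{equation}
Conversely, (\ref{Solution}) solves both sets of conditions for any
semiclassical state $\sigma$ on $\cB$, because $r(\cI)=0$ and
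$r((t-\tau)b)=(t-\tau)r(b)$. It is semiclassical because $r$ does not lower
weights.

{\em At order $s$, the solutions of the effective constraints in a Zeitgeist
  are parameterized freely by the
\begin{equation}\label{Count}
 \binom{2(n-m)+s}{s}-1
\end{equation}
expectation values and moments of $x$ up to order $s$.} No further conditions
on these variables arise at higher orders.

\subsection{Dirac observables and gauge invariance}

To see that these variables are exactly the gauge-invariant ones, define on
$\cM$
\begin{equation}\label{Pi}
 \Pi a=\sum_\alpha\frac{(\tau-t)^\alpha}{\alpha!}\nabla^\alpha a
 \equiv\sum_\alpha\frac{(\tau-t)^\alpha}{\alpha!}
 \Big(\frac{iP}{\hbar}\Big)^{\alpha}a
\end{equation}
with a multi-index $\alpha$. For $a$ of weight $k$, the term labeled by
$\alpha$ has weight at least $\max(k,|\alpha|)$. Thus $\Pi$ does not lower
weights, and at order $s$ it equals multiplication by the finite sum $\Pi_s$
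over $|\alpha|\leq s$.

By the Leibniz rule, the series for $\nabla_A\Pi a$ and for
$\Pi((t^A-\tau^A)a)$ telescope. We obtain
\begin{equation}\label{PiProps}
 \nabla_A\Pi a=0\,,\qquad \Pi\big((t^A-\tau^A)a\big)=0\,,\qquad
 (\Pi a)|_{t=\tau}=a|_{t=\tau}\,.
\end{equation}
Also, $\Pi a=a$ for $a\in\cR$. It follows that $\Pi$ is a projector onto $\cR$,
and that evaluation at $t=\tau$ is an isomorphism of algebras $\cR\to\cB$ with
inverse $\Pi$. The Zeitgeist condition is equivalent to
$\omega=\omega\circ\Pi$.

The element $G=i\hbar(1-\Pi_s)$ is a combination of constraints. Its flow
(\ref{Flow}) at order $s$ is $\md\omega/\md\kappa=\omega\circ(\Pi-1)$, solved
by
\begin{equation}
 \omega_\kappa=\omega\circ\Pi+e^{-\kappa}(\omega-\omega\circ\Pi)\,.
\end{equation}
Every solution is therefore driven to the Zeitgeist as $\kappa\to\infty$, and
every continuous gauge-invariant function of $\omega$ depends only on
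$\omega\circ\Pi$. Conversely, two different Zeitgeist solutions differ on
$\cR$, so no gauge flow connects them. The gauge fixing at given $\tau$ is
complete, and (\ref{Count}) counts the physical parameters.

\subsection{Evolution}

So far, $\bar z$ has been fixed. We now move it along the classical gauge
orbit, parameterized by $\tau$.

The leading part of $\nabla_A$ is $\partial/\partial t^A+\{\cdot,h_A^0\}$, the
derivative along the orbits. We can therefore solve $\nabla_AO=0$ order by
order in $\hbar$ for any smooth initial value, by integrating along the orbits.
The integrability conditions hold because the $\nabla_A$ commute.

Requiring all these Dirac observables to keep their expectation values gives,
for symbols $a(x)$,
\begin{equation}\label{Evolution}
 \frac{\partial\sigma_\tau(a)}{\partial\tau^A}
 =\frac{\sigma_\tau([a,h_A(\tau)])}{i\hbar}\,.
\end{equation}
By (\ref{Solution}) and (\ref{Nabla}), this is equivalent to
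$\partial\omega_\tau(b)/\partial\tau^A=(i/\hbar)\,\omega_\tau(P_Ab)$. Evolution
is thus the gauge flow of $\omega(P_A)$.

The equations close at every order. For $a=(x-\bar x(\tau))^\alpha$, the motion
of $\bar x$ cancels the contribution of the linear part of $h_A^0$. Apart from
a constant, the rest of $h_A$ lies in $\cA_2$ and does not lower the weight of
$a$. At order $s$ we have a finite linear system, which is solvable as long as
$t$ remains a clock.

\subsection{Changing clocks}

Let $t$ and $t'$ both be clocks at $\bar z$, with projectors $\Pi$ and $\Pi'$.
These projectors act on the same space $\cM$ and have the same image $\cR$.
Therefore
\begin{equation}
 \Pi\Pi'=\Pi'\,,\qquad \Pi'\Pi=\Pi\,,\qquad (\Pi'-\Pi)^2=0\,.
\end{equation}
Consider the combination of constraints
\begin{equation}\label{Generator}
 G_s=i\hbar\sum_{1\leq|\alpha|\leq s}\frac{1}{\alpha!}
 \left((\tau-t)^\alpha\Big(\frac{iP}{\hbar}\Big)^{\alpha}
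 -(\tau'-t')^\alpha\Big(\frac{iP'}{\hbar}\Big)^{\alpha}\right).
\end{equation}
At order $s$, its flow is $\md\omega/\md\kappa=\omega\circ(\Pi'-\Pi)$. Since
the generator squares to zero,
$\omega_\kappa=\omega+\kappa\,\omega\circ(\Pi'-\Pi)$. Starting from
$\omega=\omega\circ\Pi$, we arrive at $\kappa=1$ at
\begin{equation}\label{Change}
 \omega'=\omega\circ\Pi'\,,
\end{equation}
which obeys the Zeitgeist condition of $t'$.

{\em At every order, a change of clock is the unit-time flow of the single
  effective constraint $\omega(G_s)$, and its result is (\ref{Change}).}

Both evolution and (\ref{Change}) preserve the values of all Dirac observables,
and these values determine the state in any Zeitgeist. Any compact path in a
regular gauge orbit is covered by finitely many clock patches. The state at its
end is consequently independent of the clocks used on the way and of the points
at which they are exchanged.

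As a check, take $c=p_1^2-p_2^2-V(q_1,q_2)$ and change from $t=q_1$ to
$t'=q_2$. To lowest order, $\Pi'(q_1-\bar q_1)=q_1-\bar q_1+(\bar p_1/\bar
p_2)(q_2-\bar q_2)$. Thus $(\Delta q_1)^2_{\rm new}=(\bar p_1/\bar p_2)^2
(\Delta q_2)^2$, as found in \cite{EffTimeCosmo}.

\section{Reality conditions}
\label{s:Reality}

The Hamiltonians $h_A$ are in general not Hermitian, and (\ref{Evolution}) does
not keep the moments of $x$ real. Reality must be imposed on Dirac observables,
but the kinematical adjoint does not act on $\cR$ because it turns $\cI$ into a
right ideal.

\subsection{General constraints}

By a {\em reality condition} we mean an antilinear involution $\dagger$ of
$\cR$ that reverses products, fixes $\hbar$, respects weights, and reduces to
complex conjugation in the classical limit. A state is {\em physical} if
$\omega(O^\dagger)=\overline{\omega(O)}$ and $\omega(O^\dagger O)\geq0$. A
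series is counted as positive if its first non-zero coefficient is. These
notions do not refer to a clock.

In a Zeitgeist we identify $\cR$ with $\cB$. Every reality condition then has
the form
\begin{equation}\label{Dagger}
 a^\dagger=\mu^{-1}a^*\mu\,,\qquad \mu=\mu^*\,,\qquad \mu^0(\bar x)>0\,.
\end{equation}
To see this, note that $\Theta(a)=(a^*)^\dagger$ is an automorphism of $\cB$
with $\Theta(x^i)=x^i+\hbar^k\xi^i+O(\hbar^{k+1})$ for some $k\geq1$. It
preserves commutators, so $\{\xi^i,x^j\}+\{x^i,\xi^j\}=0$. By the Poincar\'e
lemma, $\xi^i=i\{x^i,g\}$ for some series $g$. Conjugation by
$\exp(\hbar^{k-1}g)$ removes this term, and iteration gives
$\Theta(a)=\mu^{-1}a\mu$. Normalize $\mu$ to have the value one at $\bar x$.
The condition $a^{\dagger\dagger}=a$ says that $\mu^{-1}\mu^*$ is central, and
hence constant. By the normalization it equals one. Conversely, any $\mu$ as in
(\ref{Dagger}) defines a reality condition.

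To transport $\mu$ along the orbit, we solve
\begin{equation}\label{Transport}
 P_A^*\mu=\mu P_A\,,\qquad\mbox{that is,}\qquad
 i\hbar\frac{\partial\mu}{\partial t^A}=h_A^*\mu-\mu h_A\,.
\end{equation}
Since $h_A^*-h_A=O(\hbar)$, these are linear transport equations along the
orbits at each order. They are compatible by (\ref{Abelian}) and its adjoint.
They preserve Hermiticity, and $\mu^0$ cannot reach zero because it obeys a
homogeneous equation. If $O$ commutes with the $P_A$, so does $\mu^{-1}O^*\mu$.
Equation (\ref{Dagger}) therefore describes the same involution at all times.

Let $S=\mu^{1/2}$ be the Hermitian operator square root, determined order by
order from $S^2=\mu$ and $S^0>0$. Define
\begin{equation}\label{Dressed}
 \tilde\sigma(a)=\sigma(S^{-1}aS)\,,\qquad
 \tilde h_A=Sh_AS^{-1}+i\hbar\frac{\partial S}{\partial t^A}S^{-1}\,.
\end{equation}
Because $(S^{-1}aS)^\dagger=S^{-1}a^*S$, a state is physical exactly when
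$\tilde\sigma$ is real and positive in the ordinary sense. Moreover,
$p_A+\tilde h_A=SP_AS^{-1}$. This operator is Hermitian, since
(\ref{Transport}) gives $S^{-1}P_A^*S=SP_AS^{-1}$.

{\em In every Zeitgeist, the moments of a physical state $\tilde\sigma_\tau$
  are real and obey all uncertainty relations. They evolve by
  (\ref{Evolution}) with the Hermitian Hamiltonians $\tilde h_A$, in real time.
  Changes of clock preserve these properties at all orders.}

Structure functions may prevent a Hermitian ordering of the constraints
\cite{Komar,Review}, but they cause no difficulty here. They only leave us
without a preferred initial value of $\mu$. By (\ref{Dressed}), different
initial values are related by a conjugation of the observables.

\subsection{A single Hermitian constraint}

In homogeneous cosmology there is usually one constraint, $C=C^*$, and it
selects a reality condition. For a Dirac observable, $CO=O'C$ with a unique
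$O'$. Then $O^\dagger=O'^*$ is the unique solution of
\begin{equation}\label{Canonical}
 CO^\dagger=O^*C\,.
\end{equation}
It is again a Dirac observable, and $(uC)^\dagger=u^*C$ shows that $\dagger$
descends to $\cR$. For observables commuting with $C$ it is the kinematical
adjoint, as in group averaging \cite{Marolf}.

We can compute the corresponding $\mu$ without solving a differential equation.
Write $C=BP$ with invertible $B$, and divide $B^*=\mu+vP$ with reduced $\mu$.
Hermiticity gives
\begin{equation}
 C=P^*B^*=P^*\mu+P^*vP\,.
\end{equation}
Hence $P^*\mu-\mu P$ lies in $\cI$. It is reduced, so it vanishes, which is
(\ref{Transport}). We obtain the normal form
\begin{equation}\label{Normal}
 C=\mu P+P^*vP\,,\qquad \mu=r(B^*)\,,\qquad \mu^0=\{t,c\}|_{c=0}\,.
\end{equation}
The adjoint of this equation is $C=\mu^*P+P^*v^*P$. Subtracting and canceling
$P$ gives $\mu-\mu^*=P^*(v^*-v)$. Its adjoint is reduced and lies in $\cI$, so
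$\mu$ is Hermitian.

Finally, let $O$ be a reduced Dirac observable. Then $O^*$ commutes with $P^*$,
and (\ref{Canonical}) becomes $B^*O^\dagger=O^*B^*$. Modulo $\cI$ this reads
$\mu O^\dagger\equiv O^*\mu$.

{\em The reality condition of a Hermitian constraint is (\ref{Dagger}) with the
  operator $\mu$ of (\ref{Normal}), a quantum version of the Faddeev--Popov
  determinant.} If $\mu^0<0$, we use $|\mu|=-\mu$. From now on,
$S=|\mu|^{1/2}$.

For constraints of Klein--Gordon form, $C=p_t^2-\Omega^2(t,x)$, we have
$C=(p_t-h)(p_t+h)$ with
\begin{equation}\label{Riccati}
 h^2+i\hbar\frac{\partial h}{\partial t}=\Omega^2\,,\qquad \mu=-(h+h^*)\,.
\end{equation}
The first equation is solved recursively in $\hbar$ wherever $h^0\neq0$.

\subsection{Example: passing a turning point}

The model of \cite{Review} has the constraint
\begin{equation}\label{Model}
 C=p_\phi^2-p^2+W(\phi)\,.
\end{equation}
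With $t=\phi$ and $x=(q,p)$, all quantities in (\ref{Riccati}) depend only on
$\phi$ and $p$, and commute. Take the branch $h^0=E=\sqrt{p^2-W}$ and write
$h=h_R+ih_I$. The imaginary part of (\ref{Riccati}) gives
$h_I=-\hbar\,\partial_\phi\log S$ with $S^2=2h_R$. Therefore $\tilde h=h_R$,
and the real part gives
\begin{equation}\label{Htilde}
 \tilde h=E+\hbar^2\left(\frac{W''}{8E^3}+\frac{5W'^2}{32E^5}\right)
 +O(\hbar^4)\,.
\end{equation}
On the other branch, $\tilde h$ has the opposite sign.

For $W=w\phi$, the clock $\phi$ has a turning point, which we can pass using
$p_\phi$ as a clock. The result can be read off from the Hermitian Dirac
observables $p$ and $Q=q-2pp_\phi/w$. Since $h$ depends only on $p^2-w\phi$,
\begin{equation}
 S\,r(Q)\,S^{-1}=q-i\hbar\,\partial_p\log S+\frac{2p}{w}(h_R+ih_I)
 =q+\frac{2p\tilde h}{w}\,.
\end{equation}
The imaginary terms cancel to all orders, as they must. At a given value of
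$\phi$, the moments of $(q,p)$ on the second branch are those of
$(q+4p\tilde h/w,\,p)$ on the first.

\section{Complex time, or: the limits of imagination}
\label{s:Complex}

We have obtained real moments without complex time. We now show how
(\ref{ImTime}) arises, and why it cannot be extended.

\subsection{Imaginary parts of moments}

Let $C$ be a single Hermitian constraint and let $\sigma$ be physical. By
(\ref{Dressed}), $\sigma(a)=\tilde\sigma(SaS^{-1})$, with
\begin{equation}
 SaS^{-1}=a-\frac{i\hbar}{2}\{a,\log|\mu^0|\}+O(\hbar^2)\,.
\end{equation}
Complex time attempts to cancel the resulting imaginary parts by evaluating the
state at $\tau+i\theta$, with a real $\theta=\hbar\vartheta+O(\hbar^{3/2})$.
This evaluation is defined by Taylor expansion in $\tau$, which amounts to
applying the automorphism $e^{i\theta\nabla}$. The moments of $x$ at complex
time are therefore the moments in $\tilde\sigma_\tau$ of
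\begin{equation}
 S(e^{i\theta\nabla}x)S^{-1}
 =x+i\hbar\{x,K\}+i(\theta-\hbar\vartheta)\{x,h^0\}+O(\hbar^2)\,,
 \qquad K=\vartheta h^0-\tfrac12\log|\mu^0|\,.
\end{equation}

Subtract the mean and expand around $\bar x$, counting $\hbar^{1/2}$ with
weight one. What remains is $\delta x^i+i\hbar M^i_k\delta x^k$ up to terms of
weight four, where $\delta x=x-\tilde\sigma(x)$ and
$M^i_k=\partial_k\{x^i,K\}$. Since $\tilde\sigma$ is real,
\begin{eqnarray}
 {\rm Im}\langle x^i\rangle&=&\hbar\{x^i,K\}+O(\hbar^{3/2})\,,\label{Im1}\\
 {\rm Im}\,\Delta(x^ix^j)&=&\hbar\left(M^i_k\Delta(x^kx^j)
 +M^j_k\Delta(x^ix^k)\right)+O(\hbar^{5/2})\,.\label{Im2}
\end{eqnarray}
Complex time works at order $\hbar$ exactly when $\md\log|\mu^0|$ is a multiple
of $\md h^0$ at $\bar x$, with differentials taken at fixed $t$.

For Klein--Gordon constraints, $\mu^0=-2h^0$ and this condition holds. If
$\md h^0\neq0$, the equation $\md K=0$ gives $\vartheta=1/(2h^0)=-1/(2\bar
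p_t)$, and we have derived (\ref{ImTime}).

The only free parameter has now been used. With this value of $\vartheta$, the
Hessian of $K$ is $\md h^0\otimes\md h^0/(2(h^0)^2)$, and (\ref{Im2}) becomes
\begin{equation}\label{Failure}
 {\rm Im}\,\Delta(x^ix^j)=\frac{\hbar}{2(h^0)^2}
 \left(\dot x^i\zeta^j+\dot x^j\zeta^i\right)+O(\hbar^{5/2})\,,
\end{equation}
where $\dot x^i=\{x^i,h^0\}$ and $\zeta^j=\Delta(x^jx^k)\partial_kh^0$. The
uncertainty relations make the covariance matrix positive definite at order
$\hbar$. Both vectors are therefore non-zero, and so is their symmetrized
product.

{\em For every Klein--Gordon constraint and every physical state with $\md
  h^0\neq0$, complex time fails to make the second moments real at order
  $\hbar^2$.} The effect first appears at order $s=4$ and is invisible in a
second-order treatment.

\subsection{Independence of the reality condition}

One might hope to save complex time by choosing another reality condition. For
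the model (\ref{Model}), we can exclude this using only the equations of
motion.

Suppose that a solution of (\ref{Evolution}) has real expectation values and
moments through order $\hbar^2$ along a path $\tau+i\theta(\tau)$ with
$\theta=O(\hbar)$. Assume that $\bar p\neq0$ and that $(\Delta p)^2$ is
non-zero at order $\hbar$.

Since $h$ does not depend on $q$, evolution fixes $p$ and adds
$F(p)=\int\partial_ph\,\md\tau$ to $q$. Thus $\langle q\rangle$ changes by
$\langle F\rangle$, and $\Delta(qp)$ changes by $\langle F\,(p-\langle
p\rangle)\rangle$. Using $h_I=-\frac12\hbar\,\partial_\phi\log E+O(\hbar^3)$,
we find
\begin{equation}
 {\rm Im}\,F=\hbar\,[\partial_pK]+O(\hbar^{3/2})\,,\qquad
 K=\vartheta(\tau)E-\tfrac12\log E\,,
\end{equation}
where the square bracket is the difference of the values at the two endpoints.

Reality of $\langle q\rangle$ at order $\hbar$ requires $\partial_pK$ to be
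constant in $\tau$. Reality of $\Delta(qp)$ at order $\hbar^2$ requires the
same of $\partial_p^2K$. With $k=\vartheta/E-1/(2E^2)$, these derivatives are
\begin{equation}
 \partial_pK=\bar p\,k\,,\qquad
 \partial_p^2K=k-\frac{k\bar p^2}{E^2}+\frac{\bar p^2}{2E^4}\,.
\end{equation}
The first condition makes $k$ constant. The second then makes $E$ constant,
because the right-hand side is a non-constant polynomial in $E^{-2}$.

{\em On an interval on which $W$ is not constant, no such solution exists.}
Beyond the lowest orders, the shift of one number must give way to the
transformation (\ref{Dressed}) of all the moments.

\section{Comparison with wave functions}
\label{s:Waves}

So far, our series have been formal. It remains to show that they approximate
quantum mechanics. Let $c$ be a real smooth function on ${\mathbb R}^{2n}$ with
bounded derivatives of second and higher order. Let $C$ be its self-adjoint
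Weyl quantization, and $U(\lambda)=\exp(-i\lambda C/\hbar)$. We fix a finite
piece $\bar z(\lambda)$ of a classical trajectory with $c=0$ and $\md c\neq0$.
Equality up to $O(\hbar^\infty)$ is written as $\simeq$.

\subsection{Conditional wave packets}

With $\epsilon=\hbar^{1/2}$, a {\em wave packet} at $\bar z=(\bar y,\bar\eta)$
is a function
\begin{equation}
 \psi(y)=\epsilon^{-n/2}\,e^{i\bar\eta\cdot(y-\bar y)/\hbar}\,
 u\big((y-\bar y)/\epsilon\big)
\end{equation}
whose profile $u$ has an asymptotic expansion in $\epsilon$ in Schwartz space.
We use two standard facts \cite{CR,CRBook}.
\begin{itemize}
\item A symbol acts on a wave packet through its Taylor series at $\bar z$, up
  to $O(\hbar^\infty)$. In particular, expectation values in a normalized
  packet form a semiclassical state, and packets with distinct centers have
  overlap $\simeq0$.
\item If $\psi$ is a Gaussian packet at $\bar z(0)$, then $U(\lambda)\psi$ is
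  $e^{i\Sigma(\lambda)/\hbar}$ times a packet at $\bar z(\lambda)$, where
  $\md\Sigma=\bar\eta\cdot\md\bar y$. The expansion of its profile is smooth in
  $\lambda$ and uniform on bounded intervals.
\end{itemize}

Let $t$ be a clock at $\bar z(\lambda_1)$, with value $\tau$, and use the
representation in which it is diagonal. Choose a cutoff $\chi(\lambda)$ that
equals one near $\lambda_1$ and is supported in a short interval on which $t$
remains a clock. The contribution of this passage to the group average of a
Gaussian packet $\psi$ is
\begin{equation}\label{Average}
 \Psi=\Psi[\chi]=\int\md\lambda\,\chi(\lambda)U(\lambda)\psi\,,\qquad
 C\Psi=-i\hbar\Psi[\chi']\,.
\end{equation}
Its conditional wave function in the sense of \cite{PW} is
$\psi_t=\Psi(t,\cdot)$.

Set $t=\tau$ and $\lambda=\lambda_1+\epsilon\ell$ in (\ref{Average}). Because
$\md\Sigma=\bar\eta\cdot\md\bar y$, the phase $\Sigma+\bar\eta\cdot(y-\bar y)$
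differs from its value at $\lambda_1$ only by terms of order $\hbar$ when
$y-\bar y=O(\epsilon)$. Because $\md t/\md\lambda\neq0$, the profile decays
rapidly in $\ell$. We may thus expand in $\epsilon$ and integrate term by term.
Up to a phase, $\psi_\tau$ is $\epsilon^{1/2}$ times a wave packet at $\bar x$.
Changing $\chi$ affects it only by $O(\hbar^\infty)$.

We define
\begin{equation}\label{WaveState}
 \sigma_\tau(a)=\frac{\langle\psi_\tau,|\mu|\,a\,\psi_\tau\rangle}
 {\langle\psi_\tau,|\mu|\,\psi_\tau\rangle}\,,
\end{equation}
so that $\tilde\sigma_\tau$ is the ordinary expectation value in the normalized
wave function $S\psi_\tau$. The denominator is computed below.

For $t$ near $\tau$, (\ref{Average}) gives $P\Psi=B^{-1}C\Psi\simeq0$, or
$i\hbar\,\partial_t\psi_t\simeq h\psi_t$. Together with (\ref{Transport}), this
implies
\begin{equation}\label{WaveEvolution}
 \frac{\md}{\md t}\langle\psi_t,\mu a\,\psi_t\rangle\simeq
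 \frac{\langle\psi_t,\mu[a,h]\psi_t\rangle}{i\hbar}\,.
\end{equation}
The denominator of (\ref{WaveState}) is therefore constant, and $\sigma_\tau$
obeys (\ref{Evolution}).

\subsection{Flux and independence of the clock}

To compare clocks, we use the flux of \cite{Monodromy}. Let $F(t)$ be a smooth
step that rises from zero to one along the trajectory, in a small neighborhood
of $\tau$ where $\chi=1$. For a Dirac observable $O$, set
\begin{equation}
 \Phi(O)=\frac{i}{\hbar}\langle\Psi,[C,F]\,O\Psi\rangle\,.
\end{equation}
The normal form (\ref{Normal}) gives
\begin{equation}
 \frac{i}{\hbar}[C,F]=\mu F'+F'vP+P^*vF'+\frac{i}{\hbar}P^*[v,F]P\,.
\end{equation}
Both $P\Psi$ and $PO\Psi$ are $\simeq0$ where $F'\neq0$, so only the first term
contributes. Its integrand is independent of $t$ by (\ref{WaveEvolution}) and
$\nabla r(O)=0$. Also, $\int F'\md t$ is the sign of $\md t/\md\lambda=\mu^0$.
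Hence
\begin{equation}\label{Flux}
 \Phi(O)\simeq\langle\psi_\tau,|\mu|\,r(O)\,\psi_\tau\rangle\,.
\end{equation}

Let $\tilde F(t')$ be such a step for a second clock at the same point. Near
the trajectory, $D=F-\tilde F$ is supported where $\chi=1$, and there
$C\Psi\simeq0\simeq CO\Psi$. It follows that
\begin{equation}
 \langle\Psi,[C,D]O\Psi\rangle=\langle C\Psi,DO\Psi\rangle
 -\langle D\Psi,CO\Psi\rangle\simeq0\,.
\end{equation}
The two clocks give the same $\Phi(O)$. Their states (\ref{WaveState}) agree on
all Dirac observables, and are therefore related by (\ref{Change}).

It remains to compute the norm. By (\ref{Average}), $\Phi(1)=-2\,{\rm
  Re}\langle\Psi[\chi'],F\Psi\rangle$. Only the falling edge of $\chi$
contributes, and $F=1$ there. Let $\chi_+$ agree with $\chi$ for
$\lambda>\lambda_1$ and equal one for smaller $\lambda$. Let
$g(\delta)=\langle\psi,U(\delta)\psi\rangle$, restricted to a small
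neighborhood of $\delta=0$, since other pairs of packets in the integral have
negligible overlap. Then
\begin{equation}
 \Phi(1)\simeq-\int\md\delta\,g(\delta)\int\md\lambda\,
 \frac{\partial}{\partial\lambda}\big(\chi_+(\lambda)\chi_+(\lambda+\delta)\big)
 =\int\md\delta\,g(\delta)\,.
\end{equation}
This is the group-averaged norm, without contributions from possible returns of
the trajectory. As $\epsilon\to0$, $g(\epsilon\ell)$ tends to a Gaussian in
$\ell$, so $\Phi(1)$ is $\epsilon$ times a series with a positive leading term.
Thus (\ref{WaveState}) is well-defined and is a physical semiclassical state.

We have shown that these states obey (\ref{Evolution}) and (\ref{Change}) up to
$O(\hbar^\infty)$. Both equations close at each order, which gives our last
result.

{\em Start the effective equations of order $s$ with the moments of
  $S\psi_\tau$ for one clock at one time. They then reproduce the expectation
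  values and moments of the normalized $S\psi_\tau$ for every clock, at every
  passage along a fixed finite trajectory, with an error
  $O(\hbar^{(s+1)/2})$.} Any finite number of turning points may lie in
between.

\section{Outlook}

Local clocks can be used in effective quantum cosmology at any desired order.
One divides by the constraints to obtain $h$ and $\mu$, evolves ordinary
moments with the Hermitian Hamiltonian $\tilde h$, and applies (\ref{Change})
before a clock fails. The first genuine corrections to the reduced Hamiltonian
in (\ref{Htilde}) appear at order $\hbar^2$, the same order at which complex
time breaks down. Calculations of such corrections therefore need the reality
conditions derived here.

The results have definite limits. They are asymptotic in $\hbar$ on a fixed
piece of a regular orbit, and they do not include tunneling or interference
between different passages. Error constants may grow quickly along unstable
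trajectories, so there is no conflict with the loss of semiclassicality found
in \cite{EffTimeCosmo}. The comparison with wave functions has been made for
one constraint only. Finally, we have assumed finitely many degrees of freedom
and an anomaly-free algebra. Finding such an algebra for inhomogeneous models
with quantum back-reaction is a separate problem, which we have not addressed.

\end{document}
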